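# Loop Quantum Gravity without time gauge: a scalar field coupled to the Euler, Pontryagin and Nieh–Yan terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study first-order gravity in which arbitrary analytic functions of a scalar field multiply the Palatini, Holst, Nieh–Yan, Euler and Pontryagin terms. Neither the Lorentz frame nor the spacelike foliation is fixed. We determine exactly when the phase space reduces locally to that of a real SU(2) connection, a scalar field and non-dynamical boost variables. Either the Euler and Pontryagin couplings are constant, or the Nieh–Yan coupling is constant and the Immirzi field is tied to the ratio of their derivatives. In the second case the Lorentz connection obeys a differential equation. Nevertheless we find explicit canonical variables, with a flux that contains the scalar gradient and the magnetic field. On regular data the constraints are first class and leave three degrees of freedom. The family includes a first-order version of dynamical Chern–Simons gravity with unit Immirzi parameter. We also discuss the area spectrum.

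## 1. Introduction

The kinematics of Loop Quantum Gravity (LQG) rests on a real SU(2) connection, which is usually obtained from the Holst action in the time gauge [1]. Cianfrani and Montani showed that this gauge is dispensable. The Lorentz constraints split into an SU(2) Gauss law and the vanishing of the momenta of the boost parameters [2]. In [3] they extended the result to a scalar field multiplying the Holst Lagrangian by a function $F(\phi)$, and recovered the factor $1/F$ in the area spectrum found in [4].

That coupling is one of several. Four-dimensional gravity admits six Lagrangians that are polynomial in the tetrad, curvature and torsion forms [5]: the Palatini, cosmological, Holst, Nieh–Yan, Euler and Pontryagin terms. A scalar field can multiply each of them. The last two couplings define the first-order versions of scalar–Gauss–Bonnet and Chern–Simons gravity [6,7]. They make the connection equation differential, so the torsion can no longer be eliminated as in [3].

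Here we determine for which couplings in this class the result of [3] survives. Let $\gamma(\phi)$ be the Immirzi field, and let $\zeta,\xi,\vartheta$ be the Nieh–Yan, Euler and Pontryagin couplings. We prove that the SU(2) reduction exists if and only if either $\xi$ and $\vartheta$ are constant, or

$$\zeta'=0,\qquad 2\gamma\,\xi'=(\gamma^2-1)\,\vartheta' .$$

In both cases we construct the canonical variables in closed form.

Section 2 compares the problem with earlier work. Section 3 contains the Hamiltonian analysis, the proof of both implications and the loop kinematics. Section 4 applies the result to Chern–Simons and Gauss–Bonnet gravity, and Section 5 concludes.

## 2. Constant couplings vs field-dependent couplings

SU(2) formulations are known for many actions linear in the curvature. They cover an Immirzi field without time gauge [8], a Nieh–Yan field [9], scalar–tensor theories [10], Palatini $f(R)$ models [11] and fermions [12]. In all these models the torsion is determined algebraically. Our first case, with $\xi$ and $\vartheta$ constant, only combines such couplings, and we treat it to complete the classification.

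Euler and Pontryagin terms with constant coefficients were included by Rezende and Perez [13] and by Kaul and Sengupta [14]. They add curvature terms to the momenta, but leave the field equations unchanged.

The closest work on variable coefficients is by Alexandrov, Speziale and Złośnik [15]. They consider constant $F$ and $\gamma$, couplings $\xi,\vartheta\propto1/\phi$, a potential linear in $\phi$, and no kinetic or Nieh–Yan term. Applying Dirac's algorithm in the time gauge, they find five degrees of freedom in general and three when their parameters obey one relation. That relation is the specialization of $2\gamma\xi'=(\gamma^2-1)\vartheta'$ to their model, and they note that it includes a Pontryagin coupling with $\gamma=1$.

We show that this relation is the condition for an SU(2) phase space. We do so for arbitrary coupling functions, with a kinetic term and in any Lorentz frame, and we find the additional condition $\zeta'=0$. To our knowledge, real SU(2) variables have not been obtained before for these first-order theories with variable Euler or Pontryagin couplings.

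Our method is the reduction of first-order actions [16]. For the vacuum Holst action, the six-dimensional kernel of the symplectic form that appears below is described in [17].

## 3. Scalar field coupled to the six first-order terms

### 3.1 Hamiltonian structure

Spacetime is $\mathbb R\times M$, where $M$ is closed and oriented and the slices are spacelike. We use signature $(-+++)$, $\epsilon_{0123}=1$ and $8\pi G_N=1$, and we omit wedge symbols. The action is

$$
\begin{aligned}
S=\int\Big[&\tfrac F4\epsilon_{IJKL}e^Ie^JR^{KL}-\tfrac G2e^Ie^JR_{IJ}+\tfrac\zeta2\,d(e^IDe_I)\\
&-\tfrac\xi8\epsilon_{IJKL}R^{IJ}R^{KL}+\tfrac\vartheta4R^{IJ}R_{IJ}\Big]-\int\sqrt{-g}\,\Big[\tfrac\kappa2(\partial\phi)^2+V\Big]d^4x .
\end{aligned}\tag{1}
$$

All seven coefficients are real-analytic functions of $\phi$ on an interval where $FG\ne0$. The Immirzi field is $\gamma=F/G$. Up to conventions, the model of [3] has constant $\gamma$ and $\zeta=\xi=\vartheta=0$.

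Complex notation shortens the formulas, although the theory is real. For vector-valued forms write $X\cdot Y=X^iY^i$ and $(X\times Y)^i=\epsilon^{ijk}X^jY^k$. Set $\omega^{ij}=-\epsilon^{ijk}\Gamma^k$, $\omega^{0i}=K^i$, and

$$A=\Gamma+iK,\qquad R=dA+\tfrac12A\times A,\qquad \Sigma^i=\tfrac12\epsilon^{ijk}e^je^k-ie^0e^i,$$

$$z=F+iG,\qquad h=\xi+i\vartheta,\qquad \nu=\zeta',\qquad b=\operatorname{Im}(z'/z).$$

The gravitational part of (1) is then

$$\int\operatorname{Im}\Big[z\,\Sigma\cdot R+\tfrac h2R\cdot R\Big]-\tfrac12\int d\zeta\,e^IDe_I .\tag{2}$$

Let $n$ be the unit normal and $T=\partial_t-N^a\partial_a=Nn$. A ring denotes $\partial_t-\mathcal L_{\vec N}$, and $v$ is the volume form of the slice. With auxiliary fields $p$ and $u$, the scalar Lagrangian is

$$p(\mathring\phi-Nu)+Nv\big[\tfrac\kappa2(u^2-|d\phi|^2)-V\big].$$

The terms with time derivatives define a symplectic potential on the 32 fields $(e^I_a,\omega_a^{IJ},\phi,p)$ of a slice:

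$$\theta=\int_M\Big\{\operatorname{Im}[(z\Sigma+hR)\cdot\delta A]+p\,\delta\phi-\tfrac\nu2\big(\delta\phi\,e^IDe_I+d\phi\,e^I\delta e_I\big)\Big\}.\tag{3}$$

The phase space of [2,3] has 26 fields: a real SU(2) connection and its flux, three boost parameters and their momenta, and the scalar pair. Its potential is

$$\theta_{\rm can}=\int_M\big(\mathcal P\cdot\delta\mathcal A+\pi^\chi_k\,\delta\chi^k+\pi\,\delta\phi\big).\tag{4}$$

By an *SU(2) reduction* we mean a local map from the 32 fields to these 26 that pulls $\theta_{\rm can}$ back to $\theta$, up to an exact term. Local means that the image at a point depends smoothly on finitely many spatial derivatives at that point.

**Theorem.** *The action (1) admits an SU(2) reduction if and only if one of the following holds:*

*(a) $h$ is constant;*

*(b) $\zeta$ is constant and $h'=\rho z^2$ for a real function $\rho(\phi)$, that is, $2\gamma\xi'=(\gamma^2-1)\vartheta'$.*

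*In both cases the Lorentz constraints are equivalent to $\mathcal D\mathcal P=0$ and $\pi^\chi_k=0$, where $\mathcal D$ is the covariant derivative of $\mathcal A$. On regular data, defined in Section 3.3, the other fields are eliminated algebraically. There remain ten first-class constraints and three degrees of freedom.*

We first separate the boost parameters. On a slice, $e^0=\chi_ke^k$ with $|\chi|<1$. Let $L(\chi)$ be the pure boost that takes $(1,0,0,0)$ to $n^I=(1,\chi)/\sqrt{1-\chi^2}$. We replace $e$ and $\omega$ by

$$L^{-1}e,\qquad L^{-1}\omega L+L^{-1}dL,$$

and keep the same letters. No gauge is fixed, since $\chi$ remains an independent field. It enters through

$$\iota_TA=\Lambda+\lambda_k\mathring\chi^k .$$

Here $\Lambda$ is the boosted original component, and $\lambda_k\in\mathbb C^3$ represents $L^{-1}\partial L/\partial\chi^k$. The three vectors $\operatorname{Im}\lambda_k$ are linearly independent, because $\chi\mapsto n^I$ is a diffeomorphism onto the unit hyperboloid.

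In the new variables $e^0=Ndt$. On a slice we have

$$\Sigma=E:=\tfrac12e\times e,\qquad \iota_T\Sigma=-iNe,\qquad \iota_TR=\mathring A-D_A(\iota_TA).$$

Contracting (2) with $T$ and integrating by parts gives the Lagrangian

$$\theta(\partial_t-\mathcal L_{\vec N})+\int_M\big[\operatorname{Im}(\Lambda\cdot\mathcal G)-NH\big],\tag{5}$$

where

$$\theta=\int_M\Big\{\operatorname{Im}[(zE+hR)\cdot\delta A]+p\,\delta\phi-\tfrac\nu2(\delta\phi\,e\cdot D_\Gamma e+d\phi\,e\cdot\delta e)+\operatorname{Im}(\lambda_k\cdot\mathcal G)\,\delta\chi^k\Big\},\tag{6}$$

$$\mathcal G=D_A(zE)+dh\,R+i\nu\,d\phi\,E,\tag{7}$$

$$H=\operatorname{Re}(z\,e\cdot R)-\nu\,d\phi\,e\cdot K+pu+v\big[\tfrac\kappa2(|d\phi|^2-u^2)+V\big].\tag{8}$$

The complex equation $\mathcal G=0$ contains the six Lorentz constraints.

### 3.2 Reduction to SU(2) variables

We start with case (b). Introduce a real connection $\mathcal A$ and a real one-form $s$ by

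$$\mathcal A=\Gamma+\gamma K,\qquad s=\frac{|z|^2}{G}K,\qquad\text{so that}\qquad A=\mathcal A+y,\quad y=-\frac sz .\tag{9}$$

If $\mathcal F$ is the curvature of $\mathcal A$, then

$$zR=z\mathcal F-\mathcal Ds+\frac{z'}z\,d\phi\,s+\frac{s\times s}{2z}.\tag{10}$$

The first term of (6) follows directly from (9):

$$\operatorname{Im}(zE\cdot\delta A)=GE\cdot\delta\mathcal A+b\,E\cdot s\,\delta\phi .\tag{11}$$

For the term containing $h$ we use the transgression form

$$Q=y\cdot\mathcal F+\tfrac12y\cdot\mathcal Dy+\tfrac16y\cdot(y\times y).$$

Varying its three terms gives

$$R\cdot\delta A=\mathcal F\cdot\delta\mathcal A+\delta Q+d\big(y\cdot\delta\mathcal A+\tfrac12y\cdot\delta y\big).$$

Hence, up to the exact term $\delta\int\operatorname{Im}(hQ)$,

$$\int\operatorname{Im}(hR\cdot\delta A)=\int\Big\{\vartheta\,\mathcal F\cdot\delta\mathcal A-\operatorname{Im}\big[h'Q\,\delta\phi+dh\,y\cdot\delta\mathcal A+\tfrac12dh\,y\cdot\delta y\big]\Big\}.\tag{12}$$

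The condition on the couplings enters at this point. Since $s$ is a one-form, $s\cdot s=0$. Therefore

$$z^2y\cdot\delta y=s\cdot\delta s,\qquad z^2y\cdot\mathcal Dy=s\cdot\mathcal Ds,$$

and both expressions are real. For $h'=\rho z^2$ with real $\rho$, they drop out of (12). The surviving terms are

$$-\operatorname{Im}(dh\,y)=\rho G\,d\phi\,s,\qquad-\operatorname{Im}(h'Q)=\rho G\Big[s\cdot\mathcal F-\frac{s\cdot(s\times s)}{6|z|^2}\Big].$$

Thus $\theta$ takes the form (4), with

$$\boxed{\ \mathcal P=G\,(E+\rho\,d\phi\,s)+\vartheta\,\mathcal F,\qquad\pi=p+b\,E\cdot s+\rho G\Big[s\cdot\mathcal F-\frac{s\cdot(s\times s)}{6|z|^2}\Big]\ }\tag{13}$$

and $\pi^\chi_k=\operatorname{Im}(\lambda_k\cdot\mathcal G)$.

Inserting (10) in (7) gives

$$\mathcal G=z\,\mathcal DE+z'd\phi\,E-s\times E+\rho\,d\phi\,\big(z^2\mathcal F-z\,\mathcal Ds+\tfrac12s\times s\big).$$

Using $\mathcal D\mathcal F=0$ and $\vartheta'=\rho\operatorname{Im}z^2$, we obtain

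$$\operatorname{Im}\mathcal G=\mathcal D\mathcal P,\tag{14}$$

$$B:=\frac{|z|^2}G\operatorname{Im}\frac{\mathcal G}z=s\times E-\frac\rho2\,d\phi\,s\times s+|z|^2d\phi\Big(\rho\,\mathcal F+\frac bG E\Big).\tag{15}$$

As $G\neq0$, these two real quantities determine $\mathcal G$. In particular,

$$\pi^\chi_k=(\operatorname{Re}\lambda_k+\gamma\operatorname{Im}\lambda_k)\cdot\mathcal D\mathcal P-\operatorname{Im}\lambda_k\cdot B .\tag{16}$$

Because the $\operatorname{Im}\lambda_k$ are independent, (16) expresses $B$ through the canonical variables. It also shows that

$$\mathcal G=0\quad\Longleftrightarrow\quad\mathcal D\mathcal P=0,\quad\pi^\chi_k=0 .\tag{17}$$

In case (a) the Euler and Pontryagin terms are topological, and we set $h=\rho=0$. Only the Nieh–Yan terms remain to be treated. Write $d\phi=\phi_je^j$ and $C^i=\tfrac\nu2\epsilon^{ijk}\phi_je^k$. Then

$$C\times e=-\tfrac\nu2\,d\phi\,e,\qquad C\cdot E=0,\qquad C\times E=-\nu\,d\phi\,E .$$

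The first two identities give

$$-\tfrac\nu2\,d\phi\,e\cdot\delta e=C\cdot\delta E=-GE\cdot\delta(C/G).$$

So (4) holds with

$$\text{connection }\ \Gamma+\gamma K-C/G,\qquad\mathcal P=GE,\qquad\pi=p+b\,E\cdot s-\tfrac\nu2\,e\cdot D_\Gamma e.\tag{18}$$

The third identity gives (14) for this connection. Equation (15) holds with $\rho=0$ and with $b$ replaced by

$$\hat b=b+\nu F/|z|^2 .$$

Equations (16) and (17) are unchanged. This proves the existence of the reduction in both cases.

### 3.3 Analysis of the constraints

The original fields can be recovered from the canonical variables and $s$. In particular,

$$E=\hat E-\rho\,d\phi\,s,\qquad\hat E:=(\mathcal P-\vartheta\mathcal F)/G .$$

We now show that $s$ is auxiliary. This needs an argument, because $H$ contains $e\cdot\mathcal Ds$ and $e$ itself depends on $s$.

Vary $s$ at fixed connection, $\mathcal P$, $\phi$ and $\pi$. Then $\delta E=-\rho\,d\phi\,\delta s$, and (15) gives

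$$\delta B=\delta s\times E+\rho\,d\phi\,s\times\delta s-\rho\,d\phi\,s\times\delta s=\delta s\times E .\tag{19}$$

Writing $\delta s^i=\sigma_{ij}e^j$, this reads $\delta B^i=\epsilon^{ijk}\sigma_{jk}\,v$. The map $s\mapsto B$ is therefore a submersion. Locally, $s$ is parametrized by $B$ and six further variables $w^\alpha$.

The directions $\partial s/\partial w^\alpha$ keep $B$ fixed, so their matrices $\sigma$ are symmetric. Consequently

$$e\cdot\frac{\partial s}{\partial w^\alpha}=0 .\tag{20}$$

By (10), the curvature term of $H$ is

$$\operatorname{Re}(z\,e\cdot R)=e\cdot\Big[F\mathcal F-\mathcal Ds+\operatorname{Re}\frac{z'}{z}\;d\phi\,s+\frac{F}{2|z|^2}\,s\times s\Big],$$

where $\mathcal D$ and $\mathcal F$ refer to $\Gamma+\gamma K$. The triad and $p$ depend on $s$ only algebraically. Derivatives of $w$ can thus enter $H$ only through $-e\cdot ds$, and there they appear as $dw^\alpha\,e\cdot\partial s/\partial w^\alpha$. This vanishes by (20).

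Hence **$H$ contains no derivatives of $w$ or $u$**. No other term of (5) depends on these seven fields. The exact term dropped in (12) only adds a total time derivative. Their equations are therefore algebraic and independent of the multipliers:

$$\frac{\partial H}{\partial w^\alpha}=0,\qquad\frac{\partial H}{\partial u}=0 .\tag{21}$$

The first six replace the secondary constraints $D^{ij}=0$ of [3].

We call a solution of (21) *regular* if the $7\times7$ Hessian of $H$ is invertible. Near such a solution, the implicit function theorem gives $w$ and $u$ as local functions of the canonical variables. We denote the resulting super-Hamiltonian by $H_*$.

Regular data exist under a simple condition. If $\rho=0$, or if $\phi$ is spatially constant, then $e$ does not depend on $s$ and $B$ is affine in $s$. The Hessian is then

$$\delta^2H=(\delta s\times\delta s)\cdot\Big(\frac F{|z|^2}\,e+\rho uK\Big)-2\,\delta u\;\delta s\cdot\big[\hat bE+\rho\operatorname{Im}(zR)\big]-\kappa v\,\delta u^2 .\tag{22}$$

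For $\rho=0$, and also for the flat data $e^i=dx^i$, $\mathcal A=s=0$, $u=p=0$ with constant $\phi$, this reduces to

$$\frac{\delta^2H}v=\frac F{|z|^2}\big[(\operatorname{tr}\sigma)^2-\operatorname{tr}\sigma^2\big]-2\hat b\,\delta u\operatorname{tr}\sigma-\kappa\,\delta u^2 .$$

The traceless block is invertible. The block of $(\operatorname{tr}\sigma,\delta u)$ is invertible exactly when

$$2F\kappa+3|z|^2\hat b^2\neq0 .\tag{23}$$

For the model of [3], this is just $\kappa\ne0$.

Assume (23). In case (a), $H$ is quadratic in the auxiliary fields, so (21) always has a unique solution and it is regular. In case (b), the flat data solve (21) and are regular. All canonical data sufficiently close to them, together with finitely many derivatives, then have a unique nearby regular solution. No condition on the direction of $d\phi$ is needed.

The constraints are now $\mathcal D\mathcal P$, $\pi^\chi_k$, $H_*$ and the super-momentum $H_a$. By (4) and (5),

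$$\int_M N^aH_a=\int_M\big(\mathcal P\cdot\mathcal L_{\vec N}\mathcal A+\pi\,\mathcal L_{\vec N}\phi+\pi_k^\chi\,\mathcal L_{\vec N}\chi^k\big).$$

Up to terms proportional to the constraints (17), we may evaluate $H_*$ at $B=0$. It is then an SU(2)-invariant density independent of $\chi$ and $\pi^\chi$. So all brackets close, except possibly that of $H_*$ with itself.

For this last bracket we use the Noether identity of (1). Take the gauge-covariant diffeomorphism along $\varepsilon n$, with $\varepsilon$ compactly supported:

$$\delta e^I=D(\varepsilon n^I)+\varepsilon\,\iota_nDe^I,\qquad\delta\omega^{IJ}=\varepsilon\,\iota_nR^{IJ},\qquad\delta\phi=\varepsilon\,\iota_nd\phi .$$

It gives $\delta N=\mathring\varepsilon+O(\varepsilon)$, while $\delta N^a$ and $\delta\Lambda$ contain no time derivative of $\varepsilon$.

Consider a history that satisfies (21) and Hamilton's equations with prescribed multipliers. The action is stationary in every field except the multipliers. Its invariance therefore implies

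$$\int dt\int_M\big[H_*\,\delta N+H_a\,\delta N^a-\operatorname{Im}(\delta\Lambda\cdot\mathcal G)\big]=0 .$$

After integrating by parts, $\dot H_*$ is a homogeneous linear expression in the constraints and their spatial derivatives.

This identity involves only derivatives at one point. It thus applies to the formal Taylor solution of Hamilton's equations, which exists for all regular data and all multipliers. It follows that $\{H_*(x),\int NH_*\}$ vanishes on the constraint surface for every $N>0$, and by linearity for every $N$.

The ten constraints are first class, and the number of degrees of freedom is $(26-2\cdot10)/2=3$.

### 3.4 Obstruction for all other couplings

Suppose that neither (a) nor (b) holds, and put $r=h'/z^2$. By analyticity, outside a discrete set of values of $\phi$ we have

$$r\ne0,\qquad(\operatorname{Im}r,\ \nu)\neq(0,0).\tag{24}$$

Take any data with a point $x$ where (24) holds and $f:=|d\phi|\neq0$.

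On variations with $\delta\phi=\delta p=0$, the two-form $\Omega=\delta\theta$ obtained from (3) is

$$\Omega_0=\int_M\Big\{\operatorname{Im}\big[z(\delta_1\Sigma\cdot\delta_2A-\delta_2\Sigma\cdot\delta_1A)-dh\,\delta_1A\cdot\delta_2A\big]-d\zeta\,\delta_1e^I\delta_2e_I\Big\}.\tag{25}$$

It is algebraic in the 30 components of $\delta e^I_a$ and $\delta\omega_a^{IJ}$. We compute its kernel at $x$, in a frame where $e^0=0$ on the slice and $d\phi=fe^3$. Write

$$\delta e^0=\beta_je^j,\qquad\delta e^i=m_{ij}e^j,\qquad z\,\delta A^i=Z_{ij}e^j,\qquad Z=X+iY .$$

The indices $c,d$ take the values $1,2$. The coefficients of $\delta_2A$, $\delta_2e^i$ and $\delta_2e^0$ in (25) give, respectively,

$$\delta_{ji}\operatorname{tr}m-m_{ji}-i\epsilon_{jli}\beta_l=fr\,\epsilon_{j3c}Z_{ic},\tag{26}$$

$$Y_{ij}-\delta_{ij}\operatorname{tr}Y=f\nu\,\epsilon_{3ci}\,m_{jc},\tag{27}$$

$$\epsilon_{jli}X_{ij}=-f\nu\,\epsilon_{3cl}\,\beta_c .\tag{28}$$

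The row $j=3$ of (26) gives $m_{3c}=0$, $m_{11}+m_{22}=0$ and $\beta_c=0$. Then (28) says that $X$ is symmetric.

Let $\epsilon$ be the $2\times2$ antisymmetric symbol, and let a hat denote the symmetric traceless part of the upper $2\times2$ block of a matrix. That block of $m$ is $\hat m+m_0\epsilon$ for some $m_0$. Equation (27) gives

$$Y_{3c}=Y_{c3}=0,\qquad Y_{33}=f\nu m_0,\qquad (Y_{cd})=-f\nu\,\epsilon\hat m .$$

The remaining components of (26) are

$$m_{33}=0,\qquad m_0-i\beta_3=\tfrac12fr\,(X_{11}+X_{22}),\qquad m_{d3}=fr\,\epsilon_{dc}X_{3c},\qquad\hat m=fr\,\epsilon\hat Z .$$

Since $m$ is real, the third relation restricts $X_{3c}$. The fourth must agree with the value of $(Y_{cd})$ just found. The resulting conditions are

$$(\operatorname{Im}r)\,X_{3c}=0,\qquad\big[\operatorname{Im}(1/r)-f^2\nu\big]\,\hat m=0 .\tag{29}$$

The kernel is parametrized by $X_{33}$, $X_{11}+X_{22}$ and the solutions of (29). Its dimension is six if $\operatorname{Im}r=\nu=0$. Under (24) it is at most four.

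We can therefore choose 26 components of $(\delta e,\delta\omega)$ on which $\Omega_0$ is invertible near $x$. Adjoin $\delta\phi$ and $\delta p$, and let $O$ be the operator representing $\Omega$ on these 28 components. The variation $\delta p$ enters only through its canonical pairing with $\delta\phi$. So $O$ is inverted by solving first for $\delta\phi$, then for the 26 components, and finally for $\delta p$. Its inverse is a differential operator.

If a reduction existed, its linearization would be a differential operator $\Phi$ from 28 to 26 components with $O=\Phi^\dagger J\Phi$, where $J$ is the canonical symplectic matrix. The differential operator $O^{-1}\Phi^\dagger J$, of some finite order $\ell$, would recover every variation from its image. Counting the derivatives at $x$ of order at most $j$ would give

$$28\binom{j+3}3\le26\binom{j+\ell+3}3\qquad\text{for all }j .$$

This is false for large $j$. The proof of the theorem is complete.

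The obstruction concerns the field content (4). It does not exclude SU(2) descriptions with additional fields.

### 3.5 Loop quantization

In cases (a) and (b), the canonical brackets, the constraints (17) and the super-momentum are those of [3]. The same kinematical quantization therefore applies. It uses holonomies of $\mathcal A$, fluxes of $\mathcal P$ and point holonomies of $\phi$ [18], with states independent of $\chi$.

Let $|\mathcal P|(S)$ be the integral over a surface $S$ of the norm of the pull-back of $\mathcal P$. On a spin network that crosses $S$ transversally with spins $j_q$, its eigenvalue is $\ell_P^2\sum_q\sqrt{j_q(j_q+1)}$, where $\ell_P^2=8\pi G_N\hbar$ [19].

In case (a), the geometric area element is $|\mathcal P|/|G|$ on every surface. This is the result of [3,4] with a field-dependent $\gamma$.

In case (b), the flux (13) is no longer proportional to the densitized triad. However, if $S$ lies in a level set $\phi=\phi_0$, the term $d\phi\,s$ has zero pull-back. Adding a constant to $\vartheta$ changes the action by a topological term, so we may choose $\vartheta(\phi_0)=0$. With this choice, $\operatorname{Area}(S)=|\mathcal P|(S)/|G(\phi_0)|$. Quantizing the flux, with the scalar held at $\phi_0$ on $S$ as in [4], gives

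$$\operatorname{Area}(S)=\Big|\frac{\gamma(\phi_0)}{F(\phi_0)}\Big|\,\ell_P^2\sum_q\sqrt{j_q(j_q+1)} .\tag{30}$$

On other surfaces, the quantity with a discrete spectrum is the norm of (13), which differs from the geometric area. In neither case do the boost parameters enter.

## 4. Chern–Simons and Gauss–Bonnet gravity

The theorem has three direct consequences.

1. Adding only a non-constant Gauss–Bonnet coupling to the model of [3] destroys the SU(2) reduction, for every finite non-zero $\gamma$.
2. Adding only a non-constant Pontryagin coupling preserves it exactly when $\gamma=\pm1$.
3. Given $F$, $\xi$ and $\vartheta$ with $\vartheta'$ nowhere zero, and constant $\zeta$, exactly two Immirzi fields allow the reduction:

$$\gamma_\pm=\frac{\xi'\pm\sqrt{\xi'^2+\vartheta'^2}}{\vartheta'} .\tag{31}$$

In these theories the Immirzi parameter in (30) is thus fixed by the curvature-squared couplings, up to a choice between two values.

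As an example, take $F=G=1$, $\xi=\zeta=0$ and $\kappa\neq0$. Then

$$\mathcal A=\Gamma+K,\qquad\mathcal P=E+d\vartheta\,K+\vartheta\,\mathcal F .$$

At $\vartheta=0$ the action is stationary at the Levi-Civita connection. Eliminating $\omega$ to first order in $\vartheta$ therefore gives the action of metric dynamical Chern–Simons gravity [20]. Taken as an exact theory, the metric model has five degrees of freedom [21]. The first-order model agrees with it at that order, but has three degrees of freedom and an SU(2) phase space on regular data.

Metric Chern–Simons gravity also has a ghost at short wavelengths [22]. The relation between the couplings removes it. To see this, take arbitrary couplings in (1) and a background on a flat torus with $N=1$, $e^i=a(t)\,dx^i$, $A^i=A_0(t)\,dx^i$ and $\phi=\phi(t)$. Tensor perturbations decouple by symmetry. Write

$$\delta e^i=a\,m(t)\,\tau^i,\qquad\delta A^i=\alpha(t)\,\tau^i,$$

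where $\tau^i=\tau_{ij}dx^j$ is a normalized real transverse-traceless field with curl eigenvalue $k$. The sign of $k$ labels the helicity. The amplitude $m$ is real and $\alpha$ is complex.

Up to a boundary term, the Euler and Pontryagin terms equal $-\operatorname{Im}\{\dot h\,[\tfrac12A\cdot dA+\tfrac16A\cdot(A\times A)]\}$. The quadratic part of the square bracket integrates to $\tfrac12(k-A_0)\alpha^2$. The quadratic Lagrangian is therefore

$$L_2=\operatorname{Im}\Big[\tfrac12z^2W\alpha^2+\alpha\,(za^2\dot m+c_1m)\Big]+c_2m^2,\qquad W=\frac{ia}z-r\dot\phi\,(k-A_0).$$

Here $r=h'/z^2$, and $c_1,c_2$ depend only on $k$ and the background. Eliminating $\alpha$, the coefficient of $\dot m^2$ is

$$\frac{a^4\operatorname{Im}W}{2|W|^2},\qquad\operatorname{Im}W=\frac{aF}{|z|^2}+\dot\phi\operatorname{Im}(rA_0)-k\,\dot\phi\operatorname{Im}r .\tag{32}$$

If $\dot\phi\operatorname{Im}r\ne0$, one helicity has a negative kinetic term at large $|k|$. In case (b), $r=\rho$ is real and $\operatorname{Im}W$ does not depend on $k$. Both helicities then have a positive kinetic term at every wavelength, provided

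$$\frac F{|z|^2}+\rho\,\dot\phi\,\frac{\operatorname{Im}A_0}a>0 .$$

The same factor multiplies the traceless block of the Hessian (22).

## 5. Conclusions

We have classified the scalar couplings to the six first-order terms, with $FG\ne0$, for which the result of [3] remains valid. Apart from the theories with algebraic torsion, there is exactly one family. It has a constant Nieh–Yan coupling and satisfies $2\gamma\xi'=(\gamma^2-1)\vartheta'$.

For this family, the connection $\Gamma+\gamma K$ is conjugate to the flux (13) in any Lorentz frame and any spacelike foliation, and the boost parameters are pure gauge. On regular data the constraints are first class and leave three degrees of freedom. For all other couplings, the rank of the symplectic form rules out a local reduction to this phase space.

The canonical variables and the obstruction hold without any regularity assumption. The elimination of the auxiliary fields and the count of modes require an invertible Hessian. We have not studied data where it degenerates, the well-posedness of the evolution, or the quantization of $H_*$.

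## References

[1] J. F. Barbero, Phys. Rev. D **51**, 5507 (1995); S. Holst, Phys. Rev. D **53**, 5966 (1996).

[2] F. Cianfrani and G. Montani, Phys. Rev. Lett. **102**, 091301 (2009).

[3] F. Cianfrani and G. Montani, arXiv:0904.4435.

[4] A. Ashtekar and A. Corichi, Class. Quantum Grav. **20**, 4473 (2003).

[5] A. Mardones and J. Zanelli, Class. Quantum Grav. **8**, 1545 (1991).

[6] A. Toloza and J. Zanelli, arXiv:1301.0821.

[7] S. Alexander and N. Yunes, Phys. Rev. D **77**, 124040 (2008).

[8] F. Cianfrani and G. Montani, arXiv:0907.1530.

[9] G. Calcagni and S. Mercuri, Phys. Rev. D **79**, 084004 (2009).

[10] X. Zhang and Y. Ma, Phys. Rev. D **84**, 104045 (2011); Z. Zhou, H. Guo, Y. Han and Y. Ma, Phys. Rev. D **87**, 087502 (2013); B. Baytaş and X.-K. Guo, arXiv:2607.27801.

[11] F. Bombacigno, S. Boudet and G. Montani, arXiv:1911.09066.

[12] J. Romero, M. Montesinos and M. Celada, arXiv:2106.09049.

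[13] D. J. Rezende and A. Perez, arXiv:0902.3416.

[14] R. K. Kaul and S. Sengupta, arXiv:1106.3027.

[15] S. Alexandrov, S. Speziale and T. Złośnik, arXiv:2104.03753.

[16] L. Faddeev and R. Jackiw, Phys. Rev. Lett. **60**, 1692 (1988).

[17] A. S. Cattaneo and M. Schiavina, Ann. Henri Poincaré **20**, 445 (2019).

[18] T. Thiemann, Class. Quantum Grav. **15**, 1487 (1998).

[19] C. Rovelli and L. Smolin, Nucl. Phys. B **442**, 593 (1995); A. Ashtekar and J. Lewandowski, Class. Quantum Grav. **14**, A55 (1997).

[20] R. Jackiw and S.-Y. Pi, Phys. Rev. D **68**, 104012 (2003); S. Alexander and N. Yunes, Phys. Rep. **480**, 1 (2009).

[21] M. Crisostomi, K. Noui, C. Charmousis and D. Langlois, arXiv:1710.04531.

[22] S. Dyda, É. É. Flanagan and M. Kamionkowski, Phys. Rev. D **86**, 124031 (2012).
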